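\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\V{\mathcal V}
\def\cH{\mathcal H}
\def\cyc{\mathfrak S}
\def\db{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{Parallel torsion and a splitting theorem for $Q$-nonnegative Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tong proved that on a compact $Q$-nonnegative Hermitian manifold every Bott--Chern $(1,1)$-class has a Bismut parallel representative. We show that the same hypothesis forces the torsion itself to be Bismut parallel. Transversally to a foliation with flat leaves, the manifold is then locally a product of K\"ahler manifolds, flag manifolds and twistor spaces. This determines the parallel representatives, and gives the sharp bounds $1\le h^{1,1}_{BC}\le (n-2)^2+1$ when the metric is not K\"ahler. Finally, we characterize the $Q$-nonnegative metrics on surfaces and among locally conformally K\"ahler metrics, and we answer Tong's question on Hopf surfaces.
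\end{abstract}

\section{Introduction}

On a compact K\"ahler manifold with nonnegative bisectional curvature, harmonic $(1,1)$-forms are parallel. Howard, Smyth and Wu \cite{HSW} turned this fact into a splitting theorem, on which Mok's uniformization theorem \cite{Mok} rests. The Bochner argument needs only the nonnegativity of the quadratic orthogonal bisectional curvature; see \cite{CT}. Tong \cite{Tong} found a Hermitian version of this condition, called $Q$-nonnegativity, and proved that it makes every Bott--Chern $(1,1)$-class representable by a Bismut parallel form. The de Rham theorem fails for connections with torsion, so these forms do not by themselves describe the manifold.

In this article we supply the description. The main point is that the inequality defining $Q$-nonnegativity is an equality on every parallel subbundle, and so contains differential equations for the torsion. We use these equations to prove that the torsion is parallel, and from there we obtain a Hermitian counterpart of the splitting theorem.

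\subsection{Background and conventions}

Throughout, $(X,J,g)$ is a connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega$ and universal cover $\tilde X$. We extend $g$ complex bilinearly, take components in a unitary frame $(e_i)$, and sum over repeated indices.

The Chern connection is denoted by $D$. Its torsion is $T$, with $T_{ij\bar k}=\partial_ig_{j\bar k}-\partial_jg_{i\bar k}$ in holomorphic coordinates, and its curvature is $R_{i\bar jk\bar l}=g(R(e_i,\bar e_j)e_k,\bar e_l)$. The Chern--Ricci form $\Ric$ has components $R_{i\bar jk\bar k}$. We write $u_{i\bar j}$ for the components of $\partial\db u$, and $\Delta u=u_{i\bar i}$.

The Bismut connection is denoted by $\nabla$, and \emph{parallel} refers to $\nabla$ unless another connection is named. Its torsion is $T^+$, and $H(x,y,z)=g(T^+(x,y),z)$ is a real $3$-form with $H_{ijk}=0$ and $H_{ij\bar k}=-T_{ij\bar k}$. Since $H$ is skew, the $\nabla$-divergence of a vector field is its Riemannian divergence. The curvature $B(x,y,z,w)=g(B(x,y)z,w)$ satisfies the Bianchi identity
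\begin{equation}\label{bianchi}
\cyc\, B(x,y,z,w)=\cyc\,(\nabla_xH)(y,z,w)+\sigma(x,y,z,w),
\end{equation}
where $\cyc$ is the cyclic sum over $x,y,z$ and $\sigma(x,y,z,w)=\cyc\, g(T^+(x,y),T^+(z,w))$ is a $4$-form. If $\nabla H=0$, then $B-\sigma/3$ is an algebraic curvature tensor, so $B(x,y,z,w)=B(z,w,x,y)$. We identify a real $2$-form $\phi$ with the skew endomorphism given by $\phi(x,y)=g(\phi x,y)$.

\subsection{The positivity condition and the main theorem}

Tong's tensor is
\[
Q_{i\bar jk\bar l}=R_{i\bar jk\bar l}-T_{kp\bar j}\overline{T_{lp\bar i}}.
\]
For endomorphisms $A=A^{ij}e_i\otimes\bar e_j$ and $C=C^{kl}e_k\otimes\bar e_l$ of $T^{1,0}X$, put
\[
Q(A,C)=Q_{i\bar jk\bar l}A^{ij}C^{kl},\qquad q(A)=Q(I,A^2)-Q(A,A).
\]
If $A$ is diagonal with entries $\lambda_k$, then $q(A)=\sum_{k,m} Q_{m\bar mk\bar k}(\lambda_k^2-\lambda_k\lambda_m)$.

\begin{Definition}[\cite{Tong}]
The metric is \emph{$Q$-nonnegative} if $q(A)\ge0$ for all Hermitian $A$.
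\end{Definition}

\begin{Theorem}[Tong {\cite[Theorems 1.5 and 3.1]{Tong}}]\label{tong}
A real closed $(1,1)$-form $\alpha$ with constant trace, on any Hermitian manifold, satisfies
\begin{equation}\label{bochner}
\Delta|\alpha|^2=2|\nabla\alpha|^2+2q(\alpha).
\end{equation}
If $X$ is compact and $Q$-nonnegative, every class in $H^{1,1}_{BC}(X)$ has a parallel representative.
\end{Theorem}

The representative is unique, because a function with constant Laplacian on $X$ is constant. Under the same hypothesis we prove the following.

\begin{Theorem}\label{main}
Let $(X,J,g)$ be compact and $Q$-nonnegative.
\begin{enumerate}
\item[(1)] The torsion is parallel: $\nabla T=0$.
\item[(2)] For some $r\ge0$, parallel vector fields generate a locally free action of $\C^r$ on $\tilde X$ by holomorphic isometries. The normal bundle of the orbits has a splitting which makes each local quotient a Hermitian product $\prod_jM_j$, with every factor of one of these types:
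\begin{enumerate}
\item[(a)] a K\"ahler manifold, the corresponding summand of the normal bundle having nontrivial, complex irreducible holonomy;
\item[(b)] an open subset of a flag manifold $G/K$, with an invariant complex structure and a non-K\"ahler metric induced by a multiple of the Killing form;
\item[(c)] an open subset of the twistor space of a quaternionic K\"ahler manifold of positive scalar curvature, where the summand has nonzero parallel torsion and non-parallel curvature.
\end{enumerate}
\item[(3)] Let $\C^{n_0}$ be the maximal flat K\"ahler factor of $\tilde X$. Put $N_j=b_2(G/K)$ in case (b), $N_j=1$ in cases (a) and (c), and $N=\sum N_j$. The closed parallel real $(1,1)$-forms on $\tilde X$ form a Lie algebra isomorphic to $\mathfrak u(n_0)\oplus\R^N$, and
\[
H^{1,1}_{BC}(X,\R)\cong\big(\mathfrak u(n_0)\oplus\R^N\big)^{\pi_1(X)}.
\]
If $g$ is not K\"ahler, then $c_1^{BC}(X)\neq0$ and
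\[
1\le h^{1,1}_{BC}(X)\le n_0^2+n-n_0-1\le (n-2)^2+1 .
\]
\end{enumerate}
\end{Theorem}

Both outer bounds are attained in every dimension $n\ge2$, and every flag manifold is $Q$-nonnegative (Examples \ref{flag} and \ref{sharp}). We do not decide whether factors of type (c) occur. Part (3) also shows that the assumption $H^{1,1}_{BC}\ne0$ in the holonomy reduction \cite[Corollary 3.3]{Tong} is automatic. In Section~\ref{sec:vaisman} we characterize $Q$-nonnegativity for surfaces and for locally conformally K\"ahler metrics, and we determine which primary Hopf surfaces carry such a metric.

Metrics with parallel Bismut torsion have been studied by Zhao and Zheng \cite{ZZ}, Podest\`a and Zheng \cite{PZ}, Barbaro, Pediconi and Tardini \cite{BPT}, and Barbaro and Pediconi \cite{BP}. To our knowledge, parallel torsion has not previously been derived from $Q$-nonnegativity. The closest structure theorems concern a different condition, nonnegative Chern bisectional curvature. There Ustinovskiy \cite{Ust} obtains a holomorphic isometric group action from the kernel of the Chern--Ricci form, and Li \cite{Li} treats Vaisman and locally conformally K\"ahler manifolds. Our proof also begins with the kernel of a form representing $c_1^{BC}$. The passage from (1) to (2) uses holonomy methods for parallel skew torsion developed by Cleyton and Swann \cite{CS}, Nagy \cite{Nagy}, and Cleyton, Moroianu and Semmelmann \cite{CMS}, together with a theorem of Alexandrov \cite{Al}.

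\section{$Q$ and parallel subbundles}

We first express $Q$ through the Bismut connection in a way that involves no terms quadratic in the torsion.

\begin{Lemma}
On every Hermitian manifold,
\begin{align}
\nabla_{\bar j}T_{ik\bar l}&=R_{k\bar ji\bar l}-R_{i\bar jk\bar l}+T_{kp\bar l}\overline{T_{jp\bar i}}-T_{ip\bar l}\overline{T_{jp\bar k}}+T_{ik\bar p}\overline{T_{jl\bar p}},\label{dT}\\
Q_{i\bar jk\bar l}&=B_{k\bar ji\bar l}+\nabla_kH_{i\bar j\bar l}.\label{QB}
\end{align}
\end{Lemma}

\begin{proof}
The two connections are related by
\begin{equation}\label{diff}
(\nabla-D)_{e_i}e_k=T_{ki\bar p}\,e_p,\qquad(\nabla-D)_{\bar e_j}e_k=\overline{T_{jp\bar k}}\,e_p .
\end{equation}
Together with the Chern Bianchi identity $D_{\bar j}T_{ik\bar l}=R_{k\bar ji\bar l}-R_{i\bar jk\bar l}$, this gives \eqref{dT}. It also gives the formula \cite[Lemma 2.2]{Tong}
\[
B_{k\bar ji\bar l}=R_{i\bar jk\bar l}-R_{k\bar ji\bar l}+R_{k\bar li\bar j}-T_{ik\bar p}\overline{T_{jl\bar p}}-T_{kp\bar l}\overline{T_{jp\bar i}}.
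\]
Since $H_{i\bar j\bar l}=-\overline{T_{jl\bar i}}$, the conjugate of \eqref{dT} reads
\[
\nabla_kH_{i\bar j\bar l}=R_{k\bar ji\bar l}-R_{k\bar li\bar j}-T_{kp\bar j}\overline{T_{lp\bar i}}+T_{kp\bar l}\overline{T_{jp\bar i}}+T_{ik\bar p}\overline{T_{jl\bar p}}.
\]
The sum of the last two equations is \eqref{QB}.
\end{proof}

\begin{Proposition}\label{kernel}
Let $X$ be compact and $Q$-nonnegative, and let $P$ be the orthogonal projection onto a parallel subbundle $E\subset T^{1,0}X$. Then $q(P)=0$, and every endomorphism $A$ of $T^{1,0}X$ satisfies
\begin{equation}\label{polar}
Q(I,PA+AP)=Q(P,A)+Q(A,P).
\end{equation}
\end{Proposition}

\begin{proof}
Take a frame adapted to $E$. If $e_k\in E$ and $e_m\perp E$, then $B_{k\bar mm\bar k}=0$. By \eqref{QB},
\[
q(P)=Q(I-P,P)=\sum_{e_k\in E,\ e_m\perp E}\nabla_kH_{m\bar m\bar k}.
\]
As $P$ is parallel, this is a divergence. It is also nonnegative, so it vanishes. Thus $P$ is a minimum of $q$ at every point. The vanishing of the derivative of $q$ at $P$ is \eqref{polar} for Hermitian $A$, and the general case follows by complex linearity.
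\end{proof}

Now let $\phi$ be a parallel real $2$-form. Then
\[
d\phi(x,y,z)=\cyc\,\phi(T^+(x,y),z)=-\cyc\, H(x,y,\phi z).
\]
So $\phi$ is closed exactly when, as an endomorphism, it annihilates $H$. In particular the closed parallel real $(1,1)$-forms make up a Lie algebra.

Fix one such form $\rho$. A complex tangent vector has \emph{weight} $\lambda$ if $\rho x=\sqrt{-1}\lambda x$. The weight spaces are parallel subbundles, and the following rules hold for weight vectors:
\begin{itemize}
\item $H$, $\nabla_wH$ and $\sigma$ vanish unless the weights of their arguments add up to zero;
\item $B(\cdot,\cdot,z,w)$ vanishes unless $z$ and $w$ have opposite weights.
\end{itemize}

\begin{Proposition}\label{horizontal}
Let $\rho$ be a closed parallel real $(1,1)$-form on a Hermitian manifold, compact or not. Then $(\nabla_wH)(x,y,z)=0$ whenever $w,x,y,z$ are orthogonal to $\ker\rho$. In particular, $\nabla H=0$ if $\rho$ is nondegenerate.
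\end{Proposition}

\begin{proof}
Let $x_1,\dots,x_4$ have nonzero weights $\lambda_1,\dots,\lambda_4$. Put
\[
a_s=(-1)^s(\nabla_{x_s}H)(x_1,\dots,\widehat{x_s},\dots,x_4),\qquad \Sigma=a_1+a_2+a_3+a_4 .
\]
To prove $a_1=0$ we may assume $\lambda_2+\lambda_3+\lambda_4=0$. The total weight is then $\lambda_1\ne0$. Hence $\sigma(x_1,\dots,x_4)=0$, and $a_s=0$ unless $\lambda_s=\lambda_1$.

Suppose that $s\ge2$ and $\lambda_s\neq-\lambda_1$. Then $\lambda_s+\lambda_t\ne0$ for all $t\neq s$. Apply \eqref{bianchi} with $x_s$ as the last argument. All curvature terms vanish, and we get $a_s=\Sigma$.

Three numbers from $\{\pm\lambda_1\}$ cannot add up to zero, so some $s\ge2$ has $\lambda_s\ne\pm\lambda_1$. This gives $\Sigma=a_s=0$. It follows that $a_t=0$ also for those $t\ge2$ with $\lambda_t=\lambda_1$. Therefore $a_2=a_3=a_4=0$ and $a_1=\Sigma=0$.
\end{proof}

\section{$Q$ and the Bismut torsion}\label{sec:torsion}

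This section contains the proof of Theorem \ref{main}(1). Let $X$ be compact and $Q$-nonnegative. By Theorem \ref{tong} we can write
\[
\Ric=\rho+\sqrt{-1}\,\partial\db u
\]
with $u$ real and $\rho$ closed and parallel. Let $\V=\ker\rho$, of complex rank $r$, and let $\cH=\V^\perp$. We call these bundles \emph{vertical} and \emph{horizontal}, and denote the projections onto them by $P$ and $P'$. The indices $a,b,c$ are vertical, $\mu,\nu$ are horizontal, and $i,j,k,l,p$ are unrestricted. If $r=0$, Proposition \ref{horizontal} finishes the proof, so we assume $r\ge1$.

By the weight rules, $H$ and $\nabla_wH$ vanish on two vertical vectors and one horizontal vector. Hence $\V$ is integrable, and its leaves are complete, totally geodesic complex submanifolds. Moreover, \eqref{QB} gives
\begin{equation}\label{zeros}
Q_{a\bar bk\bar\mu}=Q_{\mu\bar bk\bar a}=0 .
\end{equation}
Since $\rho$ vanishes on $\V$, we obtain
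\begin{equation}\label{leafric}
u_{a\bar b}=R_{a\bar bk\bar k}=Q_{a\bar bc\bar c}+T_{kp\bar b}\overline{T_{kp\bar a}} .
\end{equation}

\begin{Lemma}\label{hidden}
Put $\tau_{\bar b}=H_{\mu\bar\mu\bar b}$. Then
\[
\nabla_aH_{\mu\bar\nu\bar a}=0,\qquad Q_{\mu\bar\mu k\bar b}=\nabla_k\tau_{\bar b}=0 .
\]
\end{Lemma}

\begin{proof}
For $A=e_\mu\otimes\bar e_\nu$, equation \eqref{polar} says $Q_{a\bar a\mu\bar\nu}+Q_{\mu\bar\nu a\bar a}=0$. The first term vanishes by \eqref{zeros}, and the second equals $\nabla_aH_{\mu\bar\nu\bar a}$ by \eqref{QB}.

Next take $A=e_k\otimes\bar e_b$. By \eqref{QB}, $Q(P',A)=Q_{\mu\bar\mu k\bar b}=\nabla_k\tau_{\bar b}$. If $e_k$ is vertical, \eqref{polar} for $P'$ gives $Q(P',A)=-Q(A,P')$. If $e_k$ is horizontal, \eqref{polar} for $P$ gives $Q(P',A)=Q(A,P)$. In both cases the right side vanishes by \eqref{zeros}.
\end{proof}

Consider the globally defined quantities
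\[
s=Q_{a\bar ab\bar b},\qquad \eta_a=T_{ab\bar b},\qquad t_1=\sum|T_{bc\bar a}|^2,\qquad t_2=\sum|T_{\mu\nu\bar a}|^2 .
\]
The trace of \eqref{leafric} is
\begin{equation}\label{trace}
u_{a\bar a}=s+t_1+t_2 .
\end{equation}

\begin{Lemma}\label{rank2}
If $r\ge2$, then $t_1=t_2=0$, and the leaves are flat K\"ahler manifolds.
\end{Lemma}

\begin{proof}
Let $\hat s=Q_{b\bar aa\bar b}$. Sum the inequality $q(A)\geq0$ over an orthonormal basis of the Hermitian endomorphisms of $\V^{1,0}$. The sum of the squares of the basis elements is $rP$, so we get $rQ(I,P)\ge\hat s$. Since $q(P)=0$, we have $Q(I,P)=s$. Thus
\[
(r-1)s\ge\hat s-s .
\]
The definition of $Q$ gives $s=R_{a\bar ab\bar b}-t_1$ and $\hat s=R_{b\bar aa\bar b}-|\eta|^2$, where $|\eta|^2=\sum|\eta_a|^2$. From \eqref{dT} we get $\nabla_{\bar a}\eta_a=R_{b\bar aa\bar b}-R_{a\bar ab\bar b}+|\eta|^2$. Hence
\[
\hat s-s=\nabla_{\bar a}\eta_a-2|\eta|^2+t_1 ,
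\]
and in particular $\nabla_{\bar a}\eta_a$ is real. By Cauchy--Schwarz, $2|\eta|^2\le(r-1)t_1$. So \eqref{trace} shows that $f=(r-1)u$ satisfies
\begin{equation}\label{sub}
f_{a\bar a}\ge\nabla_{\bar a}\eta_a+t_1+(r-1)t_2 .
\end{equation}

By \eqref{diff}, $\nabla_{\bar a}f_a=f_{a\bar a}+\overline{\eta_a}f_a$. Therefore
\begin{align*}
\operatorname{Re}\nabla_{\bar a}\big(e^f(f_a-\eta_a)\big)
&=e^f\Big(\sum|f_a|^2+f_{a\bar a}-\nabla_{\bar a}\eta_a\Big)\\
&\ge e^f\Big(\sum|f_a|^2+t_1+(r-1)t_2\Big).
\end{align*}
The left side is a divergence on $X$, because $\V$ is parallel. Integration shows that $t_1=t_2=0$ and that $u$ is constant on each leaf.

The leaves are now K\"ahler, with Levi-Civita connection $\nabla$. By \eqref{QB} their curvature is $Q_{a\bar bc\bar d}$, and by \eqref{leafric} they are Ricci-flat. Let $e\in\V^{1,0}$ be a unit vector. Ricci-flatness and Lemma \ref{hidden} give $Q(I,e\otimes\bar e)=0$, so
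\[
0\le q(e\otimes\bar e)=-Q(e,\bar e,e,\bar e).
\]
The holomorphic sectional curvature of a leaf is thus nonpositive. Its average over unit vectors is a multiple of the scalar curvature, which is zero. So it vanishes, and the leaves are flat.
\end{proof}

For $r=1$ we have $t_1=0$ trivially. Hence $H(\V,\V,\cdot)=0$ for every $r$. From now on $\xi,\zeta$ denote vertical vectors and $x,y,z$ horizontal ones. Define a skew endomorphism $F_\xi$ of $\cH$, extended by zero on $\V$, by
\[
g(F_\xi x,y)=H(\xi,x,y),
\]
and let $\Omega=\{F\ne0\}\subset X$.

\begin{Lemma}\label{flat}
Every $F_\xi$ is of type $(1,1)$. The bundle $(\V,\nabla)$ is flat over $X$ if $r\ge2$, and over $\Omega$ if $r=1$.
\end{Lemma}

\begin{proof}
Put $\Psi(\xi,\zeta)=(\nabla_\xi F)_\zeta-[F_\xi,F_\zeta]$. We have $\sigma(x,y,\xi,\zeta)=-g([F_\xi,F_\zeta]x,y)$, so \eqref{bianchi} for the arguments $(x,y,\xi,\zeta)$ becomes
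\begin{equation}\label{Psi}
B(x,y,\xi,\zeta)=g(\Psi(\xi,\zeta)x,y).
\end{equation}
In particular $\Psi$ is skew in $\xi,\zeta$.

Let $\tilde L$ be the universal cover of a leaf. Along $\tilde L$, the bundle $\cH$ carries the flat Bott connection
\[
[\xi,x]^{\cH}=\nabla_\xi x-F_\xi x ,
\]
which preserves the metric. For Bott-parallel sections $x,y$, define a vector field $K$ on $\tilde L$ by $g(K,\zeta)=g(F_\zeta x,y)$. Differentiation gives
\[
g(\nabla_\xi K,\zeta)=g(\Psi(\xi,\zeta)x,y).
\]
So $K$ is a Killing field, and it is bounded because $X$ is compact. Bounded Killing fields on Euclidean space are parallel. Hence $\Psi=0$ along every flat leaf. In view of Lemma \ref{rank2}, we have $\Psi=0$ and $t_2=0$ when $r\ge2$.

We prove the same for $r=1$, where $s$ is the Gauss curvature of the leaves. Fix a point and consider the real linear map $\xi\mapsto F_\xi$ there.

Suppose first that this map is injective. Then two of the fields $K$ are linearly independent at the point. The isometry group of the complete surface $\tilde L$ therefore has an open orbit. Its orbits are closed, so $\tilde L$ is homogeneous. The hyperbolic plane has no nonzero bounded Killing field, so $s$ is a nonnegative constant on $\tilde L$. By \eqref{trace}, $u$ is a bounded subharmonic function on a round sphere or a Euclidean plane, and hence is constant. Thus $s=t_2=0$ on the leaf, and consequently $\Psi=0$ there.

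Suppose next that the map is not injective. Then $H(\bar e_a,\cdot,\cdot)$ is a complex multiple of a real $2$-form. Its $(0,2)$-part vanishes, so its $(2,0)$-part does too, and $t_2=0$ at the point.

We now know that $t_2=0$ on all of $X$, which means that $F_\xi$, and with it $(\nabla_wF)_\xi$, has type $(1,1)$. At a point of the second kind we have $[F_\xi,F_\zeta]=0$, so $\Psi(e_a,\bar e_a)=(\nabla_{e_a}F)_{\bar e_a}$. This vanishes by Lemma \ref{hidden}. As $\Psi$ is skew, $\Psi=0$ at these points as well.

All the fields $K$ are therefore parallel. If $r=1$ and a leaf meets $\Omega$, then one of them is nonzero, so that leaf is flat. By \eqref{Psi}, $B(x,y)$ vanishes on $\V$. Finally, for vertical $\zeta'$, \eqref{bianchi} gives $B(x,\xi,\zeta,\zeta')=B(x,\zeta,\xi,\zeta')$. A tensor which is symmetric in $\xi,\zeta$ and skew in $\zeta,\zeta'$ is zero. This accounts for all components of the curvature of $\V$.
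\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We use the strong maximum principle in the following form: a smooth function $\varphi\ge0$ on $X$ with $\Delta\varphi\ge0$ on $\{\varphi>0\}$ is constant.

Over $\Omega$, choose local parallel unitary frames $(e_b)$ of $\V^{1,0}$. By Lemma \ref{hidden} the functions $\tau_{\bar b}$ are antiholomorphic, so $\Delta|\tau|^2=\sum|\db\tau_{\bar b}|^2$ on $\Omega$. Outside $\Omega$ we have $\tau=0$. Hence $|\tau|^2$ is constant, and the $\tau_{\bar b}$ are locally constant on $\Omega$.

Let $(\xi_\alpha)$ be the associated real orthonormal parallel frame of $\V$. Then
\[
d\xi_\alpha^\flat=H(\xi_\alpha,\cdot,\cdot)=F_{\xi_\alpha}.
\]
So each $F_{\xi_\alpha}$ is a real closed $(1,1)$-form, and we have just seen that its trace is constant. Applying \eqref{bochner} and summing over $\alpha$, we get
\[
\Delta|F|^2\ge2|\nabla F|^2\quad\text{on }\Omega .
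\]
Thus $|F|^2$ is constant on $X$. Either $F=0$ or $\Omega=X$, and in both cases $\nabla F=0$.

This proves $(\nabla_wH)(\xi,\cdot,\cdot)=0$ for all $w$. By Proposition \ref{horizontal}, only the components $(\nabla_\xi H)(x,y,z)$ remain. We may assume that $x,y,z$ have nonzero weights with sum zero. Identity \eqref{bianchi} for $(x,y,z,\xi)$ gives $\sigma(x,y,z,\xi)=0$. In \eqref{bianchi} for $(\xi,x,y,z)$, the curvature terms vanish by the weight rules, and what is left is $(\nabla_\xi H)(x,y,z)=0$.
\end{proof}

When $\nabla T=0$, the pair symmetry of $B$ allows us to write, at each point,
\begin{equation}\label{diag}
B_{i\bar jk\bar l}=\sum_mc_m\,g(h_me_i,\bar e_j)\,g(h_me_k,\bar e_l)
\end{equation}
with $c_m$ real and $h_m$ Hermitian.

\begin{Corollary}
A compact Hermitian manifold is $Q$-nonnegative if and only if $\nabla T=0$ and $\sum_mc_m|[h_m,A]|^2\ge0$ for all Hermitian $A$.
\end{Corollary}

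\begin{proof}
If $\nabla T=0$, then \eqref{QB} and \eqref{diag} give $Q(A,C)=\sum c_m\tr(Ah_mCh_m)$. Hence $q(A)=\frac12\sum c_m|[h_m,A]|^2$. Now apply Theorem \ref{main}(1).
\end{proof}

\begin{Example}\label{flag}
Give a flag manifold $G/K$ an invariant complex structure and the metric induced by minus the Killing form. Its Bismut connection is the canonical homogeneous connection \cite[Proposition 4.1]{PZ}. So $\nabla T=0$ and $B(x,y,z,w)=-\langle[x,y]_{\mathfrak k},[z,w]_{\mathfrak k}\rangle$. We can therefore take all $c_m\ge0$, and the metric is $Q$-nonnegative.
\end{Example}

\section{$Q$ and the splitting theorem}\label{sec:split}

We keep the notation of Section \ref{sec:torsion}. By Lemma \ref{flat}, the bundle $\V$ is flat unless $r=1$ and $F=0$. If it is not flat, then the restriction $\omega_\V$ of $\omega$ to $\V$, extended by zero, is parallel and annihilates $H$, so it is closed. In that case we put $\rho'=\rho+\omega_\V$ and redefine $\V=0$, $\cH=TX$, $r=0$. Otherwise we put $\rho'=\rho$. In both cases $\V=\ker\rho'$ is flat. Weights now refer to $\rho'$.

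\subsection{The transverse geometry}

Over $\tilde X$, the bundle $\V$ is spanned by parallel vector fields $\xi$. They are complete, and they commute because $H(\V,\V,\cdot)=0$. On tensors we have $\mathcal L_\xi=\nabla_\xi-F_\xi$, so $\xi$ preserves $g$ and $J$. This gives the action of $\C^r$. The closed forms $\rho'$ and $F_\zeta=d\zeta^\flat$ have $\V$ in their kernels, so they are invariant. In other words, $F_\xi$ commutes with $\rho'$ and with every $F_\zeta$.

Let $M$ be a local quotient, with its induced Hermitian structure. Define a Hermitian connection on $\cH$ by
\[
\nabla'_w=\nabla_w-F_{Pw}.
\]
It is invariant under the action and satisfies $\nabla'_\xi=\mathcal L_\xi$, so it descends to $M$. There its torsion is $H'=H|_{\cH}$, so it is the Bismut connection of $M$. We denote its curvature by $B'$. The forms $\rho'$ and $F_\xi$ descend to closed $\nabla'$-parallel forms on $M$. Since $\rho'$ is nondegenerate on $M$, Proposition \ref{horizontal} gives $\nabla'H'=0$.

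Over $\tilde X$, decompose $\cH=\bigoplus\cH_j$ orthogonally into as many nonzero $\nabla'$-parallel subbundles as possible, subject to two conditions: each is invariant under $J$ and $\rho'$, and $H'\in\bigoplus\Lambda^3\cH_j^*$. The Levi-Civita connection of $M$ preserves these subbundles. By the local de Rham theorem, $M$ is locally a Hermitian product $\prod M_j$. By the Ambrose--Singer holonomy theorem, the holonomy algebra of $\nabla'$ over $\tilde X$ is a direct sum $\bigoplus\mathfrak k_j$, with $\mathfrak k_j$ acting only on $\cH_j$.

If $H'$ vanishes on $\cH_j$, then $M_j$ is K\"ahler. By maximality, $\cH_j$ is then either of type (a) or a flat complex line. To treat the other summands we use three known results.

\begin{itemize}
\item \emph{Berger's theorem, in algebraic form} \cite{Ber,Sch}. Let $\mathfrak b\subset\mathfrak{so}(U)$ be irreducible and spanned by the values of the $\mathfrak b$-valued algebraic curvature tensors. Suppose that some nonzero linear map from $U$ to these tensors satisfies the second Bianchi identity. Then $\mathfrak b$ is one of $\mathfrak{so}(m)$, $\mathfrak u(m)$, $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$, $\mathfrak{sp}(m)\oplus\mathfrak{sp}(1)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$, in its standard holonomy representation.
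\item \emph{Alexandrov's theorem} \cite{Al}. Suppose that a Hermitian manifold of complex dimension $2m+1$ has nonzero parallel Bismut torsion. Suppose also that its Bismut holonomy lies in $Sp(m)U(1)\subset U(2m)\times U(1)$, where $U(1)$ acts with weights $1$ and $2$. Then it is locally the twistor space of a quaternionic K\"ahler manifold of positive scalar curvature (a self-dual Einstein manifold if $m=1$).
\item \emph{Jacobson's theorem} \cite{Jac}. A finite-dimensional complex Lie algebra with an invertible derivation is nilpotent.
\end{itemize}

Let $\mathfrak p_j$ be the Lie algebra of $\nabla'$-parallel skew-Hermitian endomorphisms of $\cH_j$ which annihilate $H'$.

\begin{Proposition}\label{pieces}
Suppose that $H'\neq0$ on $\cH_j$. Then $M_j$ is of type (b) or (c), the algebra $\mathfrak k_j$ annihilates no nonzero vector of $\cH_j$, and $\mathfrak p_j$ is abelian of dimension $N_j$.
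\end{Proposition}

\begin{proof}
We drop the primes and the index $j$. Let $\mathfrak m$ be a fibre of $\cH_j$. All weights on $\mathfrak m$ are nonzero.

\medskip
\emph{Case 1: $\nabla B\ne0$ at some point.} Take the fibre at that point. Since $\sigma$ is parallel, each $\nabla_xB$ is an algebraic curvature tensor with values in $\mathfrak k$. Consider the second Bianchi identity
\[
\cyc\,(\nabla_xB)(y,z)=-\cyc\, B(T^+(x,y),z)
\]
on weight vectors. By pair symmetry, $B(y,z)$ and $(\nabla_xB)(y,z)$ vanish unless $y$ and $z$ have opposite weights. So the right side vanishes if the total weight is nonzero, and the left side vanishes if it is zero. Both sides are therefore zero.

Decompose $\mathfrak m$ orthogonally into irreducible complex $\mathfrak k$-modules on which $\rho$ is a multiple of $J$. By the first Bianchi identity, a $\mathfrak k$-valued algebraic curvature tensor is a sum of such tensors supported on single summands. By the second Bianchi identity, $\nabla B$ is then a sum of $5$-tensors supported on single summands. Choose a summand $U$ on which it is nonzero.

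Let $\mathfrak b$ be the span of the values of all $\mathfrak k$-valued algebraic curvature tensors supported on $U$. It is an ideal of $\mathfrak k$ and acts trivially on $U^\perp$. The same splitting argument, applied to $\mathfrak b$, writes $U$ as the sum of a trivial $\mathfrak b$-module and pairwise inequivalent nontrivial real irreducible ones. These summands are preserved by $\mathfrak k$ and $J$, which normalize $\mathfrak b$. Hence $\mathfrak b$ is irreducible on $U$, and Berger's theorem applies to it.

Since $\mathfrak b$ annihilates $H$, we have $H(U,U^\perp,U^\perp)=0$. The weight rules give $H(U,U,U)=0$. By maximality of the decomposition, $H(z,\cdot,\cdot)|_U\ne0$ for some $z\perp U$. This is a $\mathfrak b$-invariant $2$-form, and by the weight rules it has no $(1,1)$-part. As $\mathfrak b$ also preserves $J$, Berger's list leaves only $\mathfrak b=\mathfrak{sp}(m)$. Thus
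\[
T^+(x,y)=\varepsilon(x,y)\,\ell,\qquad T^+(x,\bar y)=0\qquad(x,y\in U^{1,0}),
\]
where $\varepsilon$ is the invariant complex symplectic form and $\ell\perp U$ is a nonzero $(1,0)$-vector. The real plane $L$ underlying $\C\ell$ is invariant under $\mathfrak k$, $J$ and $\rho$.

Let $z\perp U\oplus L$ and $w\perp U$. Then $T^+(z,U)=0$. For $x,y\in U^{1,0}$ the curvature terms in \eqref{bianchi} vanish, so
\[
0=\sigma(x,y,z,w)=\varepsilon(x,y)H(\ell,z,w).
\]
Hence $H$ splits along $U\oplus L$ and its complement, and maximality gives $\mathfrak m=U\oplus L$. The holonomy preserves $U$, $L$ and $H$, so it lies in $Sp(m)U(1)$. By Alexandrov's theorem, $M_j$ is of type (c).

For nonzero $x\in U^{1,0}$, \eqref{bianchi} gives $B(x,\bar x,\ell,\bar\ell)=|T^+(x,\bar\ell)|^2\neq0$. So $\mathfrak k$ acts nontrivially on $L$. An element of $\mathfrak p$ is a complex scalar on $U^{1,0}$ by Schur's lemma, and is twice that scalar on $\ell$. Thus $\dim\mathfrak p=1$.

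\medskip
\emph{Case 2: $\nabla B=0$.} Form Nomizu's Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak m$, in which $\mathfrak k$ acts on $\mathfrak m$ by holonomy and
\[
[x,y]=-B(x,y)-T^+(x,y)\qquad(x,y\in\mathfrak m).
\]
Let $\kappa$ be its Killing form. Since $B\in S^2\mathfrak k$, every element of $\mathfrak p$ extends by zero on $\mathfrak k$ to a derivation of $\mathfrak g$. This applies to $\rho$, which is invertible on $\mathfrak m$. It follows that $\kappa(\mathfrak k,\mathfrak m)=0$. It also follows from Jacobson's theorem that the subalgebra $\mathfrak n=\mathfrak m^{1,0}$ of $\mathfrak g_\C$, whose bracket is $T$, is nilpotent.

Taking the trace of $\ad x\ad y$ over $\mathfrak m$ and over $\mathfrak k$, we find
\begin{equation}\label{killing}
-\kappa(x,y)=2\sum_vB(v,x,y,v)+\sum_{v,v'}H(x,v,v')H(y,v,v'),
\end{equation}
where $v,v'$ run through a real orthonormal basis of $\mathfrak m$. For $x,y\in\mathfrak n$ the first sum vanishes by type. The second is $-2\tr_{\mathfrak n}(\ad x\ad y)$, which vanishes by nilpotency. So the symmetric operator $S$ on $\mathfrak m$ defined by $-\kappa=2g(S\cdot,\cdot)$ commutes with $J$, as well as with $\mathfrak k$ and $\rho$. The invariance of $\kappa$ shows that $H(x,y,Sz)$ is totally skew. Hence $H$ splits along the eigenspaces of $S$, and by maximality $S$ is a scalar $c$.

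We show that $c>0$, using the trace argument familiar from nilsolitons \cite{Lau}. Define Hermitian operators $\Phi_1,\Phi_2$ on $\mathfrak n$ by
\[
g(\Phi_1x,\bar x)=\sum_{p,l}|T_{xp\bar l}|^2,\qquad g(\Phi_2x,\bar x)=\sum_{p,l}|T_{pl\bar x}|^2,
\]
and put $\Phi=\Phi_2-2\Phi_1$. The operator $\Lambda=B(e_k,\bar e_k)$ lies in $\mathfrak k_\C$, so it is a Hermitian derivation of $\mathfrak n$. The vector $T^+(e_k,\bar e_k)$ has weight zero and therefore vanishes. Equations \eqref{killing} and \eqref{bianchi} now give, for $x\in\mathfrak n$,
\begin{align*}
c\,g(x,\bar x)&=B_{x\bar kk\bar x}+g\big((\Phi_1+\tfrac12\Phi_2)x,\bar x\big),\\
g(\Lambda x,\bar x)&=B_{x\bar kk\bar x}+g(\Phi_2x,\bar x).
\end{align*}
Thus $\Lambda=cI+\frac12\Phi$. In a frame where $\Lambda$ is diagonal with entries $\lambda_i$,
\[
\tr(\Phi\Lambda)=\sum|T_{ij\bar k}|^2(\lambda_k-\lambda_i-\lambda_j)=0 .
\]
Also $\tr\Phi=-\sum|T_{ij\bar k}|^2<0$. Hence $-c\tr\Phi=\frac12\tr\Phi^2>0$, and $c>0$.

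So $\kappa$ is negative definite on $\mathfrak m$. It is negative definite on $\mathfrak k$ too, because $\mathfrak k$ acts faithfully by skew transformations. Thus $\mathfrak g$ is compact semisimple. The derivation $\rho$ is inner, and its kernel is $\mathfrak k$. So $\mathfrak k$ is the isotropy algebra of an adjoint orbit $G/K$, which is a flag manifold. A connection with parallel torsion and curvature is determined locally by their values at one point \cite[Chapter VI, Theorem 7.4]{KN}. This identifies $M_j$ locally with $G/K$, and the identification respects the parallel tensors $g$ and $J$. So $M_j$ is of type (b).

Since $\mathfrak k$ has maximal rank, its centralizer in $\mathfrak g$ is its own centre. Hence $\mathfrak k$ annihilates no nonzero vector of $\mathfrak m$. Moreover $\mathfrak p$, which consists of inner derivations vanishing on $\mathfrak k$, is the centre of $\mathfrak k$. This has dimension $b_2(G/K)$.
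\end{proof}

\subsection{The Bott--Chern cohomology}

\begin{Lemma}\label{average}
If $\Ric$ is a section of a parallel subbundle $\mathcal C\subset\Lambda^{1,1}_\R T^*X$, then so is $\rho$.
\end{Lemma}

\begin{proof}
Let $\alpha$ be the component of $\rho$ orthogonal to $\mathcal C$. It is parallel, and $|\alpha|^2=-\langle\sqrt{-1}\,\partial\db u,\alpha\rangle$. By \eqref{diff}, $u_{i\bar j}=\nabla_{\bar j}u_i+\overline{T_{jl\bar i}}\,u_l$. Since $T$ and $\alpha$ are parallel, $|\alpha|^2$ is a divergence, so $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
It remains to exclude flat lines among the $\cH_j$. Let $\mathcal G$ be their sum. By Proposition \ref{pieces}, $\mathcal G$ is the span of all $\nabla'$-parallel sections of $\cH$ over $\tilde X$. So it descends to $X$. It is preserved by the $\nabla'$-parallel endomorphisms $F_\xi$, and is therefore $\nabla$-parallel.

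The vertical bundle has a unitary frame of holomorphic vector fields. Contracting a local holomorphic volume form with this frame shows that $\Ric$ is the pull-back of the Chern--Ricci form of $M$. Hence $\mathcal G\subset\ker\Ric$, and Lemma \ref{average} gives $\mathcal G\subset\ker\rho$. But $\ker\rho$ is either $\V$, which is orthogonal to $\mathcal G$, or a non-flat line bundle. So $\mathcal G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
No $\mathfrak k_j$ annihilates a nonzero vector of $\cH_j$, so every $\nabla'$-parallel endomorphism of $\cH$ preserves each $\cH_j$. The skew-Hermitian ones which annihilate $H'$ therefore form the algebra $\mathfrak p'=\bigoplus\mathfrak p_j$. It is abelian of dimension $N$, by Proposition \ref{pieces} and, for type (a), by Schur's lemma. It contains $F_\xi$ for every parallel vertical field $\xi$.

Let $\V_0$ be the largest complex space of parallel vertical fields $\xi$ with $F_\xi=0$. A parallel field which lies in the kernel of $H$ has a $\nabla'$-parallel horizontal part, so it is vertical. Thus $\V_0$ is the tangent space of the maximal flat K\"ahler factor $\C^{n_0}$ of $\tilde X$.

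Let $\mathfrak p$ be the Lie algebra of closed parallel real $(1,1)$-forms on $\tilde X$. We claim that $\mathfrak p=\mathfrak u(\V_0)\oplus\mathfrak p'$. The elements of the right side commute with all $F_\xi$, are parallel, and annihilate $H$. So they lie in $\mathfrak p$.

Conversely, $\mathfrak p$ annihilates $T$. It also annihilates $B$, because it commutes with the holonomy and $B$ is pair symmetric. By \eqref{QB}, $\Ric$ is a contraction of $B$ and $T\otimes\bar T$, so it commutes with $\mathfrak p$. The forms commuting with $\mathfrak p$ make up a parallel subbundle which descends to $X$. By Lemma \ref{average}, $\rho$ commutes with $\mathfrak p$. Hence each $\phi\in\mathfrak p$ splits as $\phi_\V+\phi_\cH$. The condition that $\phi$ annihilate $H$ says that $\phi_\cH$ annihilates $H'$ and that $F_{\phi\xi}=[\phi_\cH,F_\xi]$. Therefore
\[
|F_{\phi\xi}|^2=\langle[\phi_\cH,F_\xi],F_{\phi\xi}\rangle=\langle\phi_\cH,[F_\xi,F_{\phi\xi}]\rangle=0 .
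\]
It follows that $\phi_\V\in\mathfrak u(\V_0)$. It also follows that $\phi_\cH$ commutes with all $F_\xi$, so that $\phi_\cH\in\mathfrak p'$. This proves the claim, and Theorem \ref{tong} gives $H^{1,1}_{BC}(X,\R)\cong\mathfrak p^{\pi_1(X)}$.

Now let $g$ be non-K\"ahler, so that $n\ge2$. Then $\rho\ne0$, since otherwise Lemma \ref{rank2} would give $T=0$. By uniqueness of the parallel representative, $c_1^{BC}(X)\neq0$. In particular $h^{1,1}_{BC}\ge1$ and $N\geq1$.

The algebra $\mathfrak p_j$ lies in a maximal abelian subalgebra of $\mathfrak u(\cH_j)$, so $N_j\le\dim_\C M_j$. The inequality is strict if $M_j$ is not K\"ahler, because then $J\notin\mathfrak p_j$. As $H\neq0$, either some $M_j$ is not K\"ahler or $r>n_0$. Hence $1\le N\le n-n_0-1$. This gives $h^{1,1}_{BC}\le n_0^2+n-n_0-1$ and $n_0\le n-2$, from which the last inequality follows.
\end{proof}

\begin{Example}\label{sharp}
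The product of a standard Hopf surface and a flat torus of dimension $n-2$ has $Q=0$. Here $n_0=n-2$, $N=1$, and the deck group acts trivially on $\mathfrak p$. So $h^{1,1}_{BC}=(n-2)^2+1$. The standard Hopf manifold of dimension $n$ is $Q$-nonnegative \cite[Example 4.8]{Tong}. It has $n_0=0$ and $N=1$, so $h^{1,1}_{BC}=1$.
\end{Example}

\section{$Q$, Vaisman manifolds and Hopf surfaces}\label{sec:vaisman}

Suppose that $n\ge2$ and $d\omega=\theta\wedge\omega$ for a real $1$-form $\theta$. This holds for every Hermitian surface, and for $n\geq3$ it says that $g$ is locally conformally K\"ahler. The metric is \emph{Vaisman} if $\theta$ is nonzero and parallel for the Levi-Civita connection. In that case $\theta^\sharp$ and $J\theta^\sharp$ span a foliation with a transverse K\"ahler metric $g'$, whose curvature and Ricci curvature we denote by $R'$ and $\Ric'$. We write $|\theta|$ for the Riemannian norm.

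A sufficient condition for a Vaisman metric to be $Q$-nonnegative is given in \cite[Theorem 4.6]{Tong}. The main theorem leads to a necessary and sufficient condition, in which the metric is not assumed to be Vaisman.

\begin{Theorem}\label{vaisman}
Let $X$ be compact, with $d\omega=\theta\wedge\omega$ and $\theta\not\equiv0$. Then $g$ is $Q$-nonnegative if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $g$ is Vaisman;
\item[(ii)] $g'$ has nonnegative quadratic orthogonal bisectional curvature;
\item[(iii)] $\Ric'\ge|\theta|^2g'$.
\end{enumerate}
For surfaces, condition (ii) is vacuous.
\end{Theorem}

\begin{proof}
We have $T_{ij\bar k}=\theta_i\delta_{jk}-\theta_j\delta_{ik}$, and hence $H(\theta^\sharp,\cdot,\cdot)=0$. So $\nabla\theta$ equals the Levi-Civita derivative of $\theta$, and $\nabla T=0$ if and only if $g$ is Vaisman. (This equivalence is known; see \cite{AV} and \cite{ZZ}.) By Theorem \ref{main}(1), we may therefore assume (i).

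Let $\V$ now be the span of the parallel fields $\theta^\sharp$ and $J\theta^\sharp$, with unit $(1,0)$-vector $e_1$. Then $H_{1\mu\bar\nu}=-\theta_1\delta_{\mu\nu}$ and $H'=0$. As in Section \ref{sec:split}, $\nabla=\nabla'+\sum\xi_\alpha^\flat\otimes F_{\xi_\alpha}$ on $\cH$, where $\nabla'$ is the Levi-Civita connection of $g'$. Since $d\xi_\alpha^\flat=F_{\xi_\alpha}$, we get $B=R'+\sum F_{\xi_\alpha}\otimes F_{\xi_\alpha}$. Using \eqref{QB} and $|\theta|^2=2|\theta_1|^2$, we find
\[
Q_{i\bar jk\bar l}=R'_{i\bar jk\bar l}-|\theta|^2\delta_{kj}\delta_{il}
\]
for horizontal indices. All other components of $Q$ vanish.

Write a Hermitian endomorphism as $A=A'+v\otimes\bar e_1+e_1\otimes\bar v+\lambda\,e_1\otimes\bar e_1$, with $A'$ and $v$ horizontal. The horizontal block of $A^2$ is $A'^2+v\otimes\bar v$. If $q'$ is the quadratic form $q$ of the metric $g'$, then
\[
q(A)=q'(A')+\Ric'(v,\bar v)-|\theta|^2g'(v,\bar v).
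\]
This is nonnegative for all $A$ exactly when (ii) and (iii) hold.
\end{proof}

A primary Hopf surface is the quotient of $\C^2\setminus\{0\}$ by a contraction $\gamma$. It is of \emph{class $1$} if $\gamma$ is conjugate to a diagonal linear map $(z_1,z_2)\mapsto(\alpha z_1,\beta z_2)$, and of \emph{class $0$} otherwise. Tong \cite[Example 4.7]{Tong} showed that the standard metric is $Q$-nonnegative when $|\alpha|=|\beta|$, and asked whether the other Hopf surfaces carry $Q$-nonnegative metrics.

\begin{Theorem}
A primary Hopf surface admits a $Q$-nonnegative metric if and only if it is of class $1$.
\end{Theorem}

\begin{proof}
Hopf surfaces have no K\"ahler metric, and those of class $0$ have no Vaisman metric, by Belgun \cite{Bel}. So necessity follows from Theorem \ref{vaisman}.

For class $1$, we modify the potential of Gauduchon and Ornea \cite{GO} so that the transverse metric becomes Guillemin's toric metric \cite{Gui}, and then shrink the leaves. The second step is the usual $\mathcal D$-homothety, which is used for a similar purpose in \cite{Li}.

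Write $|\alpha|=e^{-a}$ and $|\beta|=e^{-b}$ with $a,b>0$. Define smooth functions $t$, $y$, $\psi$ on $\C^2\setminus\{0\}$ by
\[
|z_1|^2e^{-at}+|z_2|^2e^{-bt}=1,\qquad y=|z_1|^2e^{-at},\qquad\psi=t+\Big(\frac1a-\frac1b\Big)y .
\]
Then $\psi\circ\gamma=\psi-2$, and $Z\psi=1$ for $Z=az_1\partial_{z_1}+bz_2\partial_{z_2}$. Put
\[
W=ay+b(1-y),\qquad\Theta(y)=\frac{ab\,y(1-y)}{W}.
\]

Away from the axes, use the local holomorphic function $\zeta=\frac1a\log z_1-\frac1b\log z_2$. Then $w=\zeta+\bar\zeta$ equals $\frac1a\log y-\frac1b\log(1-y)$, so $dy/dw=\Theta$. The difference $\psi-\frac1b\log|z_2|^2$ is a function of $w$ with derivative $y$. Hence
\[
\omega':=\sqrt{-1}\,\partial\db\psi=\Theta\,\sqrt{-1}\,d\zeta\wedge d\bar\zeta=\frac{e^{-(a+b)t}}{abW}\sqrt{-1}\,\chi\wedge\bar\chi,
\]
where $\chi=bz_2\,dz_1-az_1\,dz_2$. The last expression holds everywhere by continuity. It shows that $\omega'$ is semipositive, with kernel spanned by $Z$. Its transverse Ricci form is
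\[
-\sqrt{-1}\,\partial\db\log\Theta=-\Theta''(y)\,\omega'=\frac{2a^2b^2}{W^3}\,\omega' .
\]

For $\epsilon>0$, the form
\[
\omega_\epsilon=\omega'+\epsilon\sqrt{-1}\,\partial\psi\wedge\db\psi
\]
is a $\gamma$-invariant Hermitian metric with $d\omega_\epsilon=-\epsilon\,d\psi\wedge\omega_\epsilon$. Its Lee form $\theta=-\epsilon\,d\psi$ is closed and dual to the Killing field $-(Z+\bar Z)$, so $\omega_\epsilon$ is Vaisman. The transverse metric is $\omega'$, and $|\theta|^2=2\epsilon$. By Theorem \ref{vaisman}, $\omega_\epsilon$ is $Q$-nonnegative precisely when $\epsilon\le a^2b^2/\max(a,b)^3$.
\end{proof}

\end{document}
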